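\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\XH}{\mathfrak{X}_H}
\newcommand{\tHM}{\mathfrak{t}_HM}
\newcommand{\THM}{T_HM}
\newcommand{\ttHM}{\mathbf{t}_HM}
\newcommand{\TTHM}{\mathbb{T}_HM}
\newcommand{\AG}{\mathrm{A}G}
\newcommand{\AHG}{\mathrm{A}_HG}
\newcommand{\AAHG}{\mathbb{A}_HG}
\newcommand{\st}{\;|\;}
\DeclareMathOperator{\Exp}{Exp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

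\title[A short construction of the filtered tangent groupoid]{A short construction of the tangent groupoid of a filtered manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 58H05; Secondary: 22A22, 53C17, 58J40}
\keywords{Tangent groupoid; filtered manifolds; canonical coordinates}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Choi--Ponge and van Erp--Yuncken that the tangent groupoid of a filtered manifold is a Lie groupoid. One linear ordinary differential equation shows that the rescaled vector fields are smooth in exponential coordinates. Changes of chart, multiplication and inversion are then smooth because they are flows of these fields. We also recover the Lie algebroid and the charts defined by connections, and we treat filtered Lie groupoids.
\end{abstract}

\maketitle

\section{Introduction}

The tangent groupoid
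\[
 \mathbb{T}M=(M\times M)\times\RR^\times\;\sqcup\;TM\times\{0\}
\]
of Connes \cite[\S II.5]{Con} places the kernel of a pseudodifferential operator and its symbol on a single manifold. In subelliptic problems, where vector fields are assigned different orders, the tangent spaces give way to nilpotent groups. The resulting groupoid $\TTHM$ is the basis of the calculus in \cite{vEY19}. Its algebraic structure is easy to write down. The work lies in proving that it is smooth.

This has been done in several ways. Choi and Ponge \cite{CP} develop a special class of privileged coordinates and study the asymptotics of maps in them. Van Erp and Yuncken \cite{vEY17} build the Lie algebroid and invoke Nistor's integration theorem \cite{Nis,BN}. Haj Saeedi Sadegh and Higson \cite{HH} take the spectrum of a Rees algebra. Their method led to the theory of weightings \cite{LM,Hud}, where one shows that the filtration induces a multiplicative weighting and applies a deformation functor; Loizides \cite{Loi} gives a recent self-contained account. Mohsen \cite{Moh21} iterates the deformation to the normal cone, by an induction on the depth of the filtration in which the group law of each new zero fibre has to be identified.

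Here we give a proof that uses only the inverse function theorem and the smooth dependence of solutions of differential equations on parameters. It needs no integration theorem, deformation functor or induction, and no calculus of orders of vanishing. Nor is there a limiting group law to compute, since the nilpotent groups are handled by the same equation as all the other fibres.

\subsection{Statement of results}

Manifolds are smooth, Hausdorff and second countable. An \emph{open embedding} is a diffeomorphism onto an open subset.

\begin{definition}
A manifold $M$ is \emph{filtered} if it is given subbundles $0=H^0\subseteq H^1\subseteq\dots\subseteq H^N=TM$ such that the bracket of a section of $H^i$ and a section of $H^j$ is always a section of $H^{i+j}$. We put $H^i=TM$ for $i>N$.
\end{definition}

Such a manifold carries a family $\THM$ of nilpotent Lie groups, the osculating groups, which we recall in Section \ref{sec:osculating}. Its \emph{tangent groupoid} is the disjoint union of groupoids
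\[
 \TTHM=(M\times M)\times\RR^\times\;\sqcup\;\THM\times\{0\}\;\rightrightarrows\;M\times\RR .
\]
Call a smooth structure on $\TTHM$ \emph{compatible} if the first piece is an open submanifold and the second a closed embedded submanifold, each with its usual smooth structure.

\begin{theorem}[{\cite[Theorem 2]{vEY17}}]
\label{thm:main}
For every filtered manifold $M$, the groupoid $\TTHM$ has a canonical compatible smooth structure in which it is a Lie groupoid.
\end{theorem}

The idea is to deal with vector fields before maps. A section $X$ of $H^i$ defines a vector field on every source fibre of $\TTHM$, equal to $t^iX$ when $t\ne0$. Flowing along these fields gives charts. The differential of a chart along the fibres solves a linear equation whose coefficients are visibly smooth across $t=0$, and so the fields themselves are smooth in the chart. Every map that we must then examine is one of their flows. This proof occupies Sections \ref{sec:frames}--\ref{sec:III}.

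In Section \ref{sec:comparison} we deduce the more precise form of the theorem \cite[Theorem 16]{vEY17}, which identifies the Lie algebroid, provides a global chart for each graded connection, and asserts uniqueness. A weaker condition on the connection turns out to be enough. Section \ref{sec:adiabatic} extends everything to filtered Lie groupoids.

\begin{remark}
The ingredients have a history. Our charts are canonical coordinates of the first kind, as in Rothschild--Stein \cite{RS}. Flows of the fields $t^iX$ are also used for singular filtrations \cite{Moh26,LeB}, and Debord \cite{Deb} used flows to integrate almost injective Lie algebroids. The fields of Section \ref{sec:I} come from \cite[Example 11]{vEY17}, and their smoothness is a known consequence of the earlier constructions. Lemma \ref{lem:ode} is classical in Lie theory \cite[Chapter V]{Che}. Tao--Wright \cite{TW} and Stovall--Street \cite{SS} use it for estimates that are uniform in the scale, and Greshnov \cite{Gre} obtains the nilpotent approximation of a frame by related methods. Closest in spirit is the work of Cabrera, M\u{a}rcu\c{t} and Salazar \cite{CMS}, who build a local groupoid for any Lie algebroid by constructing its Maurer--Cartan form first and its product from a differential equation. What we add is the observation that Lemma \ref{lem:ode}, applied to all source fibres at once, suffices for the whole of Theorem \ref{thm:main}.
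\end{remark}

\section{The osculating groupoid}
\label{sec:osculating}

We follow the conventions of \cite{vEY17}. The range and source maps of a groupoid are $r$ and $s$. The Lie algebroid is $\ker ds$ along the units, with anchor $dr$ and the bracket of right-invariant vector fields. In the pair groupoid, $(y,x)$ has source $x$ and range $y$.

Let $\tHM=\bigoplus_{i\geq1}H^i/H^{i-1}$, with quotient maps $\sigma_i:H^i\to H^i/H^{i-1}$. For sections $X$ of $H^i$ and $Y$ of $H^j$, put
\begin{equation}
\label{eq:osculating}
 [\sigma_iX,\sigma_jY]=\sigma_{i+j}[X,Y].
\end{equation}
This is well defined, and it is $C^\infty(M)$-bilinear by the Leibniz rule. So each fibre $\tHM_x$ is a nilpotent Lie algebra.

The \emph{osculating group} $\THM_x$ is its simply connected Lie group. We identify it with $\tHM_x$ by the exponential map, so that $\THM=\tHM$ as a manifold. If $\xi^R$ is the right-invariant vector field with value $\xi$ at the unit, then
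\begin{equation}
\label{eq:right}
 [\xi^R,\eta^R]=[\xi,\eta]^R .
\end{equation}
The field $\xi^R$ is complete, and its integral curve through the unit is $\tau\mapsto\tau\xi$. We need nothing else about these groups.\footnote{With this convention the product is $\xi\eta=\xi+\eta-\frac12[\xi,\eta]+\cdots$. The left-invariant convention gives the opposite group, which is isomorphic to it by $\xi\mapsto-\xi$.}

\section{Frames and flows}
\label{sec:frames}

We write $e^Zp$ for the point reached at time $1$ by the integral curve of $Z$ starting at $p$. Recall that if $Z$ depends smoothly on a parameter, then $e^Zp$ is defined on an open set of parameters and initial points, and is smooth there.

Given vector fields $Z_1,\dots,Z_n$ and $v\in\RR^n$, we write $Z_v=\sum_a v_aZ_a$. If they form a frame on a manifold $F$, its \emph{structure functions} are the bilinear maps $C_p:\RR^n\times\RR^n\to\RR^n$ defined for $p\in F$ by
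\[
 [Z_v,Z_w](p)=Z_{C_p(v,w)}(p).
\]

\begin{lemma}
\label{lem:ode}
Fix $o\in F$ and let $\phi(v)=e^{Z_v}o$. For $v$ in the domain of $\phi$, define a matrix $A(v)$ by $d\phi_v(w)=Z_{A(v)w}(\phi(v))$. Then $B(\tau)=\tau A(\tau v)$ solves the linear equation
\[
 B'(\tau)w=w-C_{\phi(\tau v)}\bigl(v,B(\tau)w\bigr),\qquad B(0)=0,
\]
for $0\le\tau\le1$ and all $w\in\RR^n$.
\end{lemma}

\begin{proof}
Let $\theta$ be the $\RR^n$-valued one-form with $\theta(Z_v)=v$ for all $v$. Then $d\theta(Z_v,Z_w)=-C(v,w)$. The surface $\gamma(\tau,\epsilon)=\phi(\tau(v+\epsilon w))$ has $\theta(\partial_\tau\gamma)=v+\epsilon w$, and $\theta(\partial_\epsilon\gamma)=B(\tau)w$ at $\epsilon=0$. Now set $\epsilon=0$ in the identity
\[
 \partial_\tau\bigl(\theta(\partial_\epsilon\gamma)\bigr)-\partial_\epsilon\bigl(\theta(\partial_\tau\gamma)\bigr)=d\theta(\partial_\tau\gamma,\partial_\epsilon\gamma).\qedhere
\]
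\end{proof}

\section{The tangent groupoid I: Vector fields}
\label{sec:I}

Although $\TTHM$ has no topology yet, each source fibre $F_{x,t}=s^{-1}(x,t)$ is a manifold. It is $M$ if $t\neq0$ and $\THM_x$ if $t=0$, and it contains the unit $1_{x,t}$. We may therefore speak of vector fields along these fibres, and take their brackets and flows one fibre at a time.

\begin{definition}
Let $X$ be a smooth section of $H^i$ over an open set $V\subseteq M$. Its \emph{lift} is the vector field along the source fibres, defined on $r^{-1}(V\times\RR)$, which is given on $F_{x,t}$ by
\[
 X^{(i)}=\begin{cases} t^iX, & t\neq0,\\ (\sigma_iX(x))^R, & t=0.\end{cases}
\]
\end{definition}

Lifts are invariant under the right translations of $\TTHM$, which for $t\ne0$ are just the identity map of $M$. They satisfy
\begin{equation}
\label{eq:bracket}
 [X^{(i)},Y^{(j)}]=[X,Y]^{(i+j)} .
\end{equation}
This is clear for $t\neq0$, and at $t=0$ it follows from \eqref{eq:osculating} and \eqref{eq:right}.

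An \emph{adapted frame} over $V$ is a frame $X_1,\dots,X_n$ of $TM|_V$, with degrees $d_1,\dots,d_n\geq1$, such that each $H^i|_V$ is spanned by the $X_a$ with $d_a\le i$. Such frames exist near every point. The lifts $\XX_a=X_a^{(d_a)}$ form a frame along the source fibres in $r^{-1}(V\times\RR)$, including those with $t=0$. Directly from the definition,
\begin{equation}
\label{eq:expand}
 Y=\sum_{d_a\le i}f_aX_a\quad\Longrightarrow\quad Y^{(i)}=\sum_{d_a\le i}t^{\,i-d_a}f_a\,\XX_a ,
\end{equation}
where functions on $V\times\RR$ are pulled back by $r$.

No negative power of $t$ occurs in \eqref{eq:expand}. Taking $Y=[X_a,X_b]$ and $i=d_a+d_b$, and using \eqref{eq:bracket}, we obtain
\begin{equation}
\label{eq:structure}
 [\XX_v,\XX_w](g)=\XX_{C_{r(g)}(v,w)}(g),\qquad\text{with $C$ smooth on $V\times\RR$.}
\end{equation}

\section{The tangent groupoid II: Charts}
\label{sec:II}

Fix an adapted frame over $V$. The map $\phi(x,v)=(e^{X_v}x,x)$ has invertible differential along $V\times\{0\}$. So each point of $V$ has an open neighbourhood $V_0\subseteq V$ such that $\phi:V_0\times D\to M\times M$ is an open embedding, for some open ball $D\subseteq\RR^n$ centred at $0$. Put $\delta_tv=(t^{d_1}v_1,\dots,t^{d_n}v_n)$ and
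\[
 \Omega=\{(x,v,t)\in V_0\times\RR^n\times\RR\st\delta_tv\in D\}.
\]
This set is open and star-shaped in $v$, and it contains $V_0\times\RR^n\times\{0\}$.

\begin{definition}
The \emph{frame chart} $E:\Omega\to\TTHM$ is
\[
 E(x,v,t)=e^{\XX_v}1_{x,t}=
 \begin{cases}
  (\phi(x,\delta_tv),\,t), & t\neq0,\\
  \bigl(\sum_a v_a\,\sigma_{d_a}X_a(x),\,0\bigr), & t=0.
 \end{cases}
\]
\end{definition}

The two lines of this formula are open embeddings into the two pieces of $\TTHM$. In particular $E$ is injective. Each $E(x,\,\cdot\,,t)$ is an open embedding into $F_{x,t}$, and it is onto when $t=0$. For all $t$, zero included,
\begin{equation}
\label{eq:rs}
 sE(x,v,t)=(x,t),\quad rE(x,v,t)=(e^{X_{\delta_tv}}x,\,t),\quad E(x,0,t)=1_{x,t}.
\end{equation}
Thus $sE$ and $rE$ are smooth. A lift can be pulled back by $E$, fibre by fibre, to a vector field on an open subset of $\Omega$. The next proposition is the main step.

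\begin{proposition}
\label{prop:smooth}
The pullback of any lift by any frame chart is smooth.
\end{proposition}

\begin{proof}
Define invertible matrices $A(x,v,t)$ by differentiating in $F_{x,t}$:
\[
 \partial_vE(x,v,t)\,w=\XX_{A(x,v,t)w}\bigl(E(x,v,t)\bigr).
\]
Apply Lemma \ref{lem:ode} in each source fibre, whether or not $t=0$, to the frame $(\XX_a)$ and the point $1_{x,t}$. By \eqref{eq:structure}, we find that $A(x,v,t)=B(1)$, where
\[
 B'(\tau)w=w-C_{rE(x,\tau v,t)}\bigl(v,B(\tau)w\bigr),\qquad B(0)=0 .
\]
Since $C$ and $rE$ are smooth, the coefficients of this linear equation are smooth in $(\tau,x,v,t)\in[0,1]\times\Omega$. Hence $A$ is smooth on $\Omega$, and so is the pullback $(0,A^{-1}w,0)$ of $\XX_w$. The result for any other lift follows from \eqref{eq:expand} and the smoothness of $rE$.
\end{proof}

\begin{corollary}
\label{cor:flow}
Let $E$ be a frame chart as above, and let $(Y_a)$ be any adapted frame defined near a point $x_0\in V_0$. For all $v_0,w_0\in\RR^n$, the map
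\[
 (w,p)\mapsto E^{-1}\bigl(e^{\YY_w}E(p)\bigr)
\]
is defined and smooth near $w=w_0$, $p=(x_0,v_0,0)$.
\end{corollary}

\begin{proof}
The pullback of $\YY_w$ is smooth and depends linearly on $w$, and $E$ carries its integral curves to those of $\YY_w$. The curve starting at $(x_0,v_0,0)$ exists for all time, because $\YY_w$ is complete on $\THM_{x_0}$ and the chart contains this entire group. Now use the smooth dependence of flows on initial points and parameters.
\end{proof}

\section{The tangent groupoid III: Smooth structure}
\label{sec:III}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We take as an atlas the inclusion of $(M\times M)\times\RR^\times$ together with all frame charts. This involves no choices.

We must show that each transition map is defined and smooth near every point of the overlap. Where $t\neq0$ this holds because all the charts are open embeddings into $(M\times M)\times\RR^\times$. Where $t=0$, we have two frame charts $E$ and $E'$. If $(Y_a)$ is the frame of $E'$, then
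\[
 E^{-1}E'(x,w,t)=E^{-1}\bigl(e^{\YY_w}E(x,0,t)\bigr),
\]
and Corollary \ref{cor:flow} applies. So the atlas defines a smooth structure, which is compatible by the formula for $E$.

By \eqref{eq:rs}, the unit map and $r$ are smooth, and $s$ is a submersion. Countably many charts cover $\TTHM$. Two distinct points either have different images under the continuous map $(r,s)$, or lie in one osculating group and hence in one chart. So $\TTHM$ is second countable and Hausdorff.

It remains to check multiplication and inversion near $t=0$. Let $g=E(y,w,t)=e^{\XX_w}1_{y,t}$ and let $r(h)=(y,t)$. Right translation by $h$ preserves $\XX_w$ and takes $1_{y,t}$ to $h$. This gives the first of the formulas
\[
 gh=e^{\XX_w}h,\qquad g^{-1}=e^{-\XX_w}1_{r(g)},
\]
and the second follows by putting $h=g^{-1}$. The coordinate $w$ is a smooth function of $g$, and a composable pair at $t=0$ lies in a single chart. By Corollary \ref{cor:flow}, both operations are smooth. Finally, $r$ is a submersion because $r(g)=s(g^{-1})$.
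\end{proof}

\section{The Lie algebroid and global charts}
\label{sec:comparison}

We recall the objects which appear in \cite[Theorem 16]{vEY17}. The first is the Lie algebroid $\ttHM=TM\times\RR^\times\sqcup\tHM\times\{0\}$. Its smooth sections are given by the $t$-dependent vector fields in
\[
 \XH=\{Z\in\Gamma^\infty(TM\times\RR)\st\partial_t^kZ|_{t=0}\in\Gamma^\infty(H^k)\text{ for all }k\ge0\},
\]
with the bracket and anchor of $TM\times\RR$. The section given by $Z$ has the value $Z|_t$ at $t\neq0$, and the value
\begin{equation}
\label{eq:ev}
 \sum_i\sigma_i\bigl(\tfrac1{i!}\,\partial_t^iZ|_{t=0}\bigr)
\end{equation}
at $t=0$. That this describes a Lie algebroid will come out of the proof below.

Next, a \emph{splitting} is a bundle isomorphism $\psi:\tHM\to TM$ which restricts on each $H^i/H^{i-1}$ to a right inverse of $\sigma_i$. Let $\delta_t$ act on $H^i/H^{i-1}$ as multiplication by $t^i$. We consider connections $\nabla$ on $TM$ such that, for all $i,j\ge1$,
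\begin{equation}
\label{eq:connection}
 X\in\Gamma^\infty(H^i),\ Y\in\Gamma^\infty(H^j)\quad\Longrightarrow\quad\nabla_XY\in\Gamma^\infty(H^{i+j-1}).
\end{equation}
This holds whenever $\nabla$ preserves every $H^j$. In particular it holds for the connections of \cite{vEY17}, which are direct sums of connections on the bundles $\psi(H^j/H^{j-1})$. For $\zeta\in T_xM$ we put $\Exp(\zeta)=(\exp_x^\nabla\zeta,x)$.

\begin{theorem}
\label{thm:precise}
The smooth structure of Theorem \ref{thm:main} has the following properties. Each of them determines it among the compatible smooth structures that make $\TTHM$ a Lie groupoid.
\begin{enumerate}
\item[(a)] Every lift is a smooth vector field.
\item[(b)] The Lie algebroid of $\TTHM$ is $\ttHM$.
\item[(c)] Let $\psi$ be a splitting, $\nabla$ a connection satisfying \eqref{eq:connection}, and $U\subseteq TM$ an open neighbourhood of the zero section on which $\Exp$ is an open embedding. Then
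\[
 \EE(\xi,t)=\begin{cases}(\Exp(\psi\delta_t\xi),\,t),&t\neq0,\\(\xi,0),&t=0,\end{cases}
\]
is an open embedding of $\UU=\{(\xi,t)\in\tHM\times\RR\st\psi\delta_t\xi\in U\}$ into $\TTHM$.
\end{enumerate}
\end{theorem}

\begin{proof}
We shall twice use the following form of the inverse function theorem.
\begin{itemize}
\item[$(*)$] Suppose that a smooth map commutes with submersions to $\RR$ and is an open embedding between each pair of corresponding level sets. Then it is injective with invertible differential, so it is an open embedding.
\end{itemize}

Property (a) is Proposition \ref{prop:smooth}.

For (b), note that by (a) the $\XX_a$ restrict along the units to a smooth local frame of the Lie algebroid. The anchor sends a section $\sum f_a\XX_a$ to $Z=\sum t^{d_a}f_aX_a$. By Taylor's theorem, a field $\sum h_aX_a$ satisfies the condition defining $\XH$ exactly when each $h_a$ is $t^{d_a}$ times a smooth function, which is then unique. So the anchor is a bijection from smooth sections onto $\XH$, and like every anchor it preserves brackets. The value of $\sum f_a\XX_a$ is $Z|_t$ at $t\ne0$. At $t=0$ it is $\sum f_a|_{t=0}\,\sigma_{d_a}X_a$, which equals \eqref{eq:ev}.

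For (c), it suffices by $(*)$ to prove that $\EE$ is smooth near $t=0$. Choose a local frame $(\xi_a)$ of $\tHM$ with $\xi_a$ homogeneous of degree $d_a$. Then $X_a=\psi\xi_a$ is an adapted frame. Write $\nabla_{X_a}X_b=\sum_k\Gamma_{ab}^kX_k$, so that $\Gamma^k_{ab}=0$ unless $d_a+d_b>d_k$. Consider the system
\[
 \dot g=\XX_u(g),\qquad
 \dot u_k=-\sum_{d_a+d_b>d_k}t^{\,d_a+d_b-d_k}\,\Gamma_{ab}^k(r(g))\,u_au_b
\]
for a curve $(g,u)$ in $\TTHM\times\RR^n$ starting at $(1_{x,t},v)$. By (a), it is a smooth system. For $t\neq0$ it says that $g$ is a geodesic of $F_{x,t}=M$ with velocity $\sum t^{d_a}u_aX_a$. For $t=0$ it says that $u=v$ and $g(\tau)=\tau\sum v_a\xi_a(x)$, for all time. So near each $(x_0,v_0,0)$ the point $g(1)$ is defined, depends smoothly on $(x,v,t)$, and equals $\EE(\sum v_a\xi_a(x),t)$.

For uniqueness, take any compatible Lie groupoid structure on $\TTHM$. The function $t$ is a submersion, since $s$ is. If (a) holds, then every frame chart $e^{\XX_v}1_{x,t}$ is smooth, and is therefore an open embedding by $(*)$. So the structure is ours. Property (b) implies (a): for $X\in\Gamma^\infty(H^i)$ the lift $X^{(i)}$ is the right-invariant extension of the section $t^iX\in\XH$, and local sections reduce to global ones by a cutoff. Lastly, data $(\psi,\nabla,U)$ as in (c) exist, by partitions of unity and the tubular neighbourhood theorem. The image of $\EE$ contains $\THM\times\{0\}$, so (c) also determines the structure.
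\end{proof}

\begin{remark}
Definition 14 of \cite{vEY17} asks only that $\Exp$ be injective on $U$. It has to be read as in (c). Setting $t=1$ shows that our hypothesis is necessary, and it does not follow from injectivity. For example, on $M=\RR\times\CC$ with $N=1$, take a translation-invariant connection for which the velocity $(a,z)$ of a geodesic obeys $\dot a=|z|^2$, $\dot z=iaz$. With $q=|z|^2$ and $u=a+q/2$, we have $\exp_0(a,z)=(u,zf)$, where
\[
 f=\int_0^1e^{i(u\tau+q(\tau^2-\tau)/2)}\,d\tau=\frac{u-2\pi}{2\pi}+\frac{iq}{4\pi^2}+O\bigl((u-2\pi)^2+q^2\bigr).
\]
The differential of $\exp_0$ is singular at $(2\pi,0)$. But near that point $|zf|^2=q|f|^2$ is strictly increasing in $q$ for fixed $u$. So $\exp_0$ is injective on the union of small neighbourhoods of $(0,0)$ and $(2\pi,0)$.
\end{remark}

\section{Adiabatic groupoids}
\label{sec:adiabatic}

Let $G\rightrightarrows M$ be a Hausdorff Lie groupoid. Suppose that its Lie algebroid has subbundles $0=H^0\subseteq\dots\subseteq H^N=\AG$ with $[\Gamma^\infty(H^i),\Gamma^\infty(H^j)]\subseteq\Gamma^\infty(H^{i+j})$. Formula \eqref{eq:osculating} again defines a family $\AHG$ of nilpotent groups. Following \cite[Section 9]{vEY17}, we form
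\[
 \AAHG=G\times\RR^\times\;\sqcup\;\AHG\times\{0\}.
\]
For a connection $\nabla$ on $\AG$, we read $\nabla_X$ as the derivative along the anchor of $X$. Pulling $\nabla$ back by $r$ gives a connection on each source fibre of $G$, and $\Exp$ now denotes the geodesic exponential of these connections at the units.

\begin{theorem}
Theorems \ref{thm:main} and \ref{thm:precise} hold for $\AAHG$, with $G$ in place of $M\times M$ and $\AG$ in place of $TM$.
\end{theorem}

\begin{proof}
Let $n$ be the rank of $\AG$, and regard sections of $\AG$ as right-invariant vector fields on $G$. For $t\neq0$ the fibre $F_{x,t}$ is the source fibre of $G$ at $x$. Lifts are defined by the same formula, are right-invariant, and satisfy \eqref{eq:bracket}--\eqref{eq:structure}. In Section \ref{sec:II}, take $\phi(x,v)=e^{X_v}1_x\in G$. Its differential is invertible along $v=0$ because $TG|_M=TM\oplus\AG$. The middle formula of \eqref{eq:rs} becomes $rE(x,v,t)=(r\phi(x,\delta_tv),t)$, which is still smooth.

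The proofs now apply as written, apart from two steps which used that an arrow of $M\times M$ is determined by its range and source. For these, let $\beta:\AAHG\to G\times\RR$ be the groupoid morphism that is the identity for $t\ne0$ and sends $\AHG_x$ to $(1_x,0)$. It is smooth, since $\beta E(x,v,t)=(\phi(x,\delta_tv),t)$. In the proof of the Hausdorff property, replace $(r,s)$ by $\beta$. In the proof of Theorem \ref{thm:precise}(b), replace the anchor by the Lie algebroid morphism induced by $\beta$, which preserves brackets and anchors and sends $\XX_a$ to $t^{d_a}X_a$.
\end{proof}

\end{document}
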